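\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\SKh}{\mathrm{SKh}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Sutured Khovanov homology of powers of a braid]{Sutured Khovanov homology of linearly many powers determines a braid up to finite ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sutured annular Khovanov homology of the first $2n$ powers of an $n$--braid determines its conjugacy class up to finitely many possibilities, and that the first $(n-3)/4$ powers do not. In particular, infinitely many non-conjugate braids can have the same annular Khovanov homology.
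\end{abstract}

\maketitle

\section{Introduction}

Asaeda, Przytycki and Sikora \cite{APS} and Roberts \cite{Roberts} refined Khovanov homology \cite{Kh} to a triply-graded invariant $\SKh(\bL)$ of links $\bL$ in the thickened annulus $A\times I$. Applied to closed braids, it gives
\begin{itemize}
\item an invariant $\SKh(\widehat\beta)$ of the conjugacy class of a braid $\beta\in B_n$, and
\item a sequence of further invariants $\SKh(\widehat{\beta^p})$. Here $\widehat{\beta^p}$ is the preimage of $\widehat\beta$ in the $p$--fold cover of $A\times I$.
\end{itemize}

Baldwin and Grigsby \cite{BG} began the study of how much of the conjugacy class is retained. They proved that $\SKh$ detects the trivial braid, but does not distinguish a braid from its reverse. It is also known that $\SKh$ recognizes closed braids among annular links \cite{GN,XZ}, detects certain braids on few strands \cite{BM,Binns,Sau}, and bounds the fractional Dehn twist coefficient \cite{BH}. Because of reversal, the most one can ask of these invariants in general is that they determine a braid up to finitely many conjugacy classes. To our knowledge it has been open whether they do. In this note we answer this question, and find the number of powers required up to a constant factor.

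For any link $\bL\subset A\times I$, let $\bL_p$ be its preimage in the $p$--fold cover.

\begin{thm}\label{thm:Finite}
Let $\bL\subset A\times I$ be a closed $n$--braid. Up to isotopy, only finitely many links $\bL'\subset A\times I$ satisfy $\SKh(\bL'_p)\cong\SKh(\bL_p)$ for all $1\le p\le 2n$.
\end{thm}

\begin{thm}\label{thm:Infinite}
Let $N\ge1$ and $n\ge 4N+3$. There is an infinite set of pairwise non-conjugate $n$--braids $\beta$ on which the triply-graded group $\SKh(\widehat{\beta^p};\bZ)$ is constant for each $1\le p\le N$. If $n$ is odd their closures can be taken to be knots, and if $n$ is prime the braids can be taken to be pseudo-Anosov.
\end{thm}

The proof of Theorem~\ref{thm:Finite} follows the strategy by which Grigsby and Ni \cite{GN} detect braids: pass to the double branched cover with the spectral sequence of \cite{Roberts,GW}, read off its geometry from Floer homology, and descend to the quotient. They use the top annular grading, where Floer homology sees a product structure. We use the next grading, where by work of Ni \cite{Ni}, Ghiggini--Spano \cite{GS} and Cotton-Clay \cite{CC} it sees the fixed points of the monodromy. Binns and Hubbard \cite{BH} used this grading to bound twisting at the boundary. Floer homology of cyclic covers was used to prove a finiteness theorem for fibered knots by Baldwin, Hanselman and Sivek \cite{BHS}.

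The proof of Theorem~\ref{thm:Infinite} plays two twist regions against each other. This idea is due to Kanenobu \cite{Kan} for polynomial invariants and to Watson \cite{Wat} for Khovanov homology; see also \cite{HW}. Our contribution is to realize it inside a closed braid, and in $N$ covers at once. We use a Brunnian commutator that disappears as soon as a resolution backtracks in either twist region.

For $n\ge2$, let $\nu(n)$ be the least $N$ such that the groups $\SKh(\widehat{\beta^p})$, $1\le p\le N$, always determine $\beta\in B_n$ up to finitely many conjugacy classes. The two theorems give:

\begin{cor}\label{cor:Linear}
$\lfloor (n+1)/4\rfloor\le\nu(n)\le 2n$. In particular, for $n\ge7$ the group $\SKh(\widehat\beta)$ alone does not determine $\beta$ up to finite ambiguity.
\end{cor}

We do not determine $\nu(n)$ exactly, nor whether $\nu(n)=1$ for $n=4,5,6$. The construction also has a consequence in $S^3$.

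\begin{cor}\label{cor:Knots}
Infinitely many distinct knots of braid index at most $7$ have the same integral Khovanov homology.
\end{cor}

\section{Preliminaries}

We collect here what we need about sutured annular Khovanov homology and surface homeomorphisms. Coefficients are in $\bF=\bZ/2\bZ$ unless another ring is named.

\subsection{Sutured Khovanov homology of closed braids}\label{sec:SKh}

The group $\SKh(\bL)$ is computed from the cube of resolutions of a diagram on $A$. It has homological, quantum and annular gradings. We write $\SKh(\bL;k)$ for the summand in annular grading $k$, and $\{a\}$ for a shift of the quantum grading by $a$.

Adding a disjoint trivial circle to a diagram tensors its complex with $V=\langle v_+,v_-\rangle$, where $v_\pm$ has quantum grading $\pm1$ and annular grading $0$. The map that splits off such a circle has a left inverse, namely the coefficient of $v_-$. The map that merges it into another strand has a right inverse, namely $x\mapsto x\otimes v_+$. Both statements hold over $\bZ$, and also for ordinary Khovanov homology.

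For $\beta\in B_n$, the group $\SKh(\widehat\beta;k)$ is zero for $k>n$ and is $\bF$ for $k=n$. The converse was proved in \cite{GN} when $n$ is the wrapping number, and in \cite{XZ} in general.

\begin{thm}[\cite{GN,XZ}]\label{thm:Braid}
If $\SKh(\bL;n)\cong\bF$ with $n\ge1$, and $\SKh(\bL;k)=0$ for $k>n$, then $\bL$ is isotopic to a closed $n$--braid.
\end{thm}

The result in \cite{XZ} has complex coefficients. Its hypothesis follows from ours, since in each annular grading the dimension over $\mathbb C$ is at most the dimension over $\bF$ and has the same parity.

For $\beta\in B_n$ set
\[d(\beta):=\dim\SKh(\widehat\beta;n-2).\]
If $\beta'\in B_{n+1}$ is obtained by adding a split strand, then $\SKh(\widehat{\beta'})$ is the tensor product of $\SKh(\widehat\beta)$ with a two-dimensional space in annular gradings $\pm1$. Hence $d(\beta')=d(\beta)+1$.

Suppose that $n=2g+1\ge3$. In the double cover $Y$ of $S^3$ branched along $\widehat\beta$, the braid axis lifts to a fibered knot $K$ of genus $g$. Its monodromy is the lift of $\beta$ fixing the boundary. There is a spectral sequence from $\SKh$ of the mirror of $\widehat\beta$ to the sutured Floer homology of the double branched cover of $A\times I$, which is $\HFK(Y,K)\otimes\bF^2$. It carries the annular grading to twice the Alexander grading, and so gives:

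\begin{thm}[\cite{Roberts,GW}]\label{thm:SS}
$\dim\HFK(Y,K;g-1)\le d(\beta)$.
\end{thm}

\subsection{Nielsen--Thurston theory and fixed points}\label{sec:NT}

Let $S$ be a compact oriented surface with one boundary component and possibly some marked points. Let $\varphi$ be a mapping class fixing $\partial S$ pointwise. We regard $B_n$ as the mapping class group of a disk $D$ with $n$ marked points.

\begin{defn}
A \emph{reducing system} for $\varphi$ is a $\varphi$--invariant set $\Gamma$ of disjoint, pairwise non-isotopic simple closed curves such that:
\begin{enumerate}
\item one curve is parallel to $\partial S$, and none bounds a disk with fewer than two marked points;
\item on each \emph{piece}, the first return map is periodic or pseudo-Anosov.
\end{enumerate}
Here a piece is a component of $S\setminus\Gamma$ other than the collar of $\partial S$, with each of its boundary circles collapsed to a marked point.
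\end{defn}

Reducing systems exist by the Nielsen--Thurston classification \cite{FM}. Some power $\varphi^M$ is a product of Dehn twists $\tau_c^{a_c}$, $c\in\Gamma$, and of pseudo-Anosov maps on pieces whose fractional Dehn twist coefficients are all zero. The \emph{twisting number} along $c$ is $\tw(\varphi,c):=a_c/M$. It is constant on orbits of curves, and $\tw(\varphi^p,c)=p\,\tw(\varphi,c)$.

\begin{thm}[\cite{GS,CC}]\label{thm:Fixed}
Let $K\subset Y$ be a fibered knot of genus $g\ge1$ with monodromy $\varphi$, let $\Gamma$ be a reducing system for $\varphi$, and let $d=\dim\HFK(Y,K;g-1)$.
\begin{enumerate}
\item The pseudo-Anosov maps on the pieces preserved by $\varphi$ have at most $d$ unmarked fixed points in total.
\item If $\varphi$ preserves $c\in\Gamma$ and each side of $c$, then $|\tw(\varphi,c)|\le d+1$.
\end{enumerate}
\end{thm}

This statement combines two results. By \cite{GS} (compare \cite{Ni}), $d$ is the dimension of the symplectic Floer homology $HF^\sharp(\varphi)$, which is a direct sum over Nielsen classes. By \cite{CC}, for a representative in standard form, each fixed point in (1) is a Nielsen class by itself and contributes a nonzero summand. The same holds for each circle of fixed points in the interior of a twisting annulus. In case (2), the annulus around $c$ contains at least $|\tw(\varphi,c)|-1$ such circles.

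\section{Proof of Theorem~\ref{thm:Finite}}

\begin{lem}\label{lem:Descend}
Let $\beta\in B_n$ with $n\ge2$, and let $\Gamma$ be a reducing system for $\beta$.
\begin{enumerate}
\item If a piece has period $r$ and pseudo-Anosov first return map $f$, then $f^i$ has at most $d(\beta^{2ri})+1$ unmarked fixed points.
\item If $c\in\Gamma$ has period $r$, then $|\tw(\beta,c)|\le d(\beta^{2r})+2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $n$ is even, add a split strand and add the new boundary-parallel curve to $\Gamma$. The old pieces and twisting numbers are unchanged, and each $d(\beta^p)$ increases by one. So it suffices to prove the bounds, each lowered by one, for odd $n$.

Let $S\to D$ be the double cover branched at the marked points, and let $\varphi$ be the lift of $\beta$. We do not mark the branch points in $S$. A subsurface of $D$ with $u$ inner boundary circles and $q$ marked points has preimage of Euler characteristic $2(1-u)-q$. For a piece, this is negative unless the piece is a disk with two marked points, whose preimage is an annulus. Periodic and pseudo-Anosov maps lift to maps of the same kind, one-pronged singularities at branch points becoming regular points. Hence the preimage of $\Gamma$ is a reducing system for $\varphi$, once the two boundary curves of each such annulus are identified.

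(1) The map $\varphi^{ri}$ permutes the two preimages of each unmarked fixed point of $f^i$. So $\varphi^{2ri}$ fixes both, and they are unmarked points of pseudo-Anosov pieces. Apply Theorems~\ref{thm:Fixed} and~\ref{thm:SS} to $\beta^{2ri}$.

(2) Let $\widetilde c$ be a lift of $c$. If $c$ encloses an odd number of marked points, then $\tau_c^2$ lifts to $\tau_{\widetilde c}$. Otherwise $\tau_c$ lifts to the product of the twists about the two lifts of $c$, and these are isotopic exactly when $c$ encloses two points. Thus $\tw(\varphi,\widetilde c)$ is $\frac12$, $1$ or $2$ times $\tw(\beta,c)$, and
\[|\tw(\varphi^{2r},\widetilde c)|\ge|\tw(\beta,c)|.\]
Since $\varphi^{r}$ permutes the lifts of $c$ and preserves inside and outside, $\varphi^{2r}$ preserves $\widetilde c$ and each of its sides. Apply Theorems~\ref{thm:Fixed} and~\ref{thm:SS} to $\beta^{2r}$.
\end{proof}

\begin{lem}\label{lem:Dilatation}
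Let $f$ be a pseudo-Anosov map of a sphere with $b+1$ marked points. Suppose that $f^i$ has at most $C$ unmarked fixed points for each $1\le i\le b-2$. Then the dilatation $\lambda$ of $f$ is bounded in terms of $b$ and $C$.
\end{lem}

\begin{proof}
The numbers of prongs of the singularities satisfy $\sum(2-p)=4$, and only marked points can have one prong. Hence $\sum_{p\ge3}(p-2)\le b-3$. So no point has more than $b-1$ prongs, and at most $2b-2$ points have an odd number of prongs. The branched double cover $X$ that orients the invariant foliations therefore has genus at most $b-2$.

A lift $\widetilde f$ acts symplectically on $H^1(X;\mathbb R)$, and one of $\pm\lambda$ is an eigenvalue. For $1\le i\le b-2$, the map $\widetilde f^{\,i}$ has at most $2(C+b+1)$ fixed points, each of index at most $2b$ in absolute value. By the Lefschetz formula,
\[|\tr\,\widetilde f^{\,i}|\le 2+4b(C+b+1).\]
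Newton's identities now bound the first half of the coefficients of the characteristic polynomial of $\widetilde f$. This polynomial is monic and reciprocal, so all its coefficients, and hence its roots, are bounded.
\end{proof}

\begin{lem}\label{lem:Classes}
Fix $n\ge2$ and $C$. Only finitely many conjugacy classes in $B_n$ have a reducing system for which all dilatations of first return maps and all absolute values of twisting numbers are at most $C$.
\end{lem}

\begin{proof}
There are finitely many systems $\Gamma$ up to the action of $B_n$, so fix one and let $G\subset B_n$ be its stabilizer. Let $H$ be the mapping class group of the disjoint union of the pieces. Cutting along $\Gamma$ defines a homomorphism $\pi\colon G\to H$. Its image has finite index, and its kernel is generated by the commuting twists $\tau_c$, $c\in\Gamma$ \cite[Chapter~3]{FM}.

An element of $H$ is determined up to conjugacy by its permutation of the pieces and the conjugacy classes of its first return maps. On a given marked sphere there are finitely many conjugacy classes of periodic maps, and finitely many of pseudo-Anosov maps with dilatation at most $C$ \cite[Chapters~7 and~14]{FM}. So the elements $\pi(\beta)$ in question lie in finitely many conjugacy classes of $H$. Each of these is a finite union of orbits under conjugation by $\pi(G)$.

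After conjugating in $G$, we may therefore write $\beta=\beta_0\prod_c\tau_c^{a_c}$ with $\beta_0$ in a fixed finite set. Conjugation by $\tau_c$ transfers a unit between the exponents of $c$ and $\beta_0^{-1}(c)$. So the conjugacy class of $\beta$ depends only on $\beta_0$ and on the sums $a_O=\sum_{c\in O}a_c$ over the orbits $O\subset\Gamma$. For $c\in O$ we have
\[\tw(\beta,c)=\tw(\beta_0,c)+a_O/|O|,\]
so these sums are bounded.
\end{proof}

\begin{prop}\label{prop:Proper}
Fix $n\ge2$ and $C$. Only finitely many conjugacy classes of braids $\beta\in B_n$ satisfy $d(\beta^p)\le C$ for all even $p$ with $2\le p\le 2n$.
\end{prop}

\begin{proof}
Choose a reducing system for such a braid. Distinct curves in one orbit enclose equally many marked points and are not isotopic, so they bound disjoint disks. A curve of period $r$ therefore has $2r\le n$, and Lemma~\ref{lem:Descend}(2) bounds its twisting number.

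Now take a pseudo-Anosov piece of period $r$ with $b+1$ marked points. Its outer boundary curve also has period $r$ and encloses at least $b$ marked points of $D$, so $rb\le n$. Hence $2ri\le2n$ for $i\le b-2$. Lemmas~\ref{lem:Descend}(1) and~\ref{lem:Dilatation} bound the dilatation of the first return map. The result follows from Lemma~\ref{lem:Classes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Finite}]
By the case $p=1$ and Theorem~\ref{thm:Braid}, $\bL'$ is the closure of some $\beta'\in B_n$. This finishes the proof if $n=1$. Otherwise, $\bL'_p$ is the closure of $(\beta')^p$, so the numbers $d((\beta')^p)$ for $p\le2n$ are determined by $\bL$. By Proposition~\ref{prop:Proper}, $\beta'$ lies in one of finitely many conjugacy classes.
\end{proof}

\section{Proof of Theorem~\ref{thm:Infinite}}

Throughout this section Khovanov homology has coefficients in $\bZ$. We use four $(2,2)$--tangle diagrams: the identity $1$, the crossings $\sigma^{\pm1}$, and the backtracking resolution $e$.

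\begin{defn}
A \emph{site} in a diagram on $A$ is a disk into which a $(2,2)$--tangle can be inserted. A site is \emph{capped} if, after isotopies of $A$ and Reidemeister moves outside the site, its two upper or its two lower endpoints are joined by a crossingless arc that cuts off an empty disk.
\end{defn}

\begin{lem}\label{lem:Cancel}
Let $\cD(X,Y)$ be a closed braid diagram with two sites, each on a pair of adjacent strands, filled by $X$ and $Y$. Suppose that the first site is capped in $\cD(\,\cdot\,,e)$ and that the second is capped in $\cD(e,\,\cdot\,)$. Then
\[\SKh(\cD(\sigma,\sigma^{-1}))\cong\SKh(\cD(1,1))\]
as triply-graded groups. The same holds for ordinary Khovanov homology.
\end{lem}

\begin{proof}
For $X,Y\in\{1,e\}$, let $H(X,Y)$ be the homology of $\cD(X,Y)$, computed in all four cases with the overall grading shift of the closed braid $\cD(1,1)$. Filter the complex of $\cD(\sigma,\sigma^{-1})$ by the resolutions at the two sites. The first page of the resulting spectral sequence is
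\begin{equation}\label{eq:Square}
H(1,e)\{-1\}\longrightarrow H(1,1)\oplus H(e,e)\longrightarrow H(e,1)\{1\},
\end{equation}
in columns $-1,0,1$, and its maps are induced by saddles.

The homotopy equivalences for Reidemeister moves outside a site commute with a saddle inside it \cite{BN}. As the first site is capped in $\cD(\,\cdot\,,e)$, we get $H(e,e)\cong H(1,e)\otimes V$, and the map $H(1,e)\{-1\}\to H(e,e)$ is the one that splits off a trivial circle. It has a left inverse. In the same way $H(e,e)\cong H(e,1)\otimes V$, and the map $H(e,e)\to H(e,1)\{1\}$ merges a trivial circle and has a right inverse.

So the first map in \eqref{eq:Square} is a split injection and the second is a split surjection. The next page is a single group $E$ in column $0$. Therefore $E\cong\SKh(\cD(\sigma,\sigma^{-1}))$, and
\[E\oplus H(1,e)\{-1\}\oplus H(e,1)\{1\}\cong H(1,1)\oplus H(e,e).\]
Finitely generated abelian groups can be cancelled from direct sums. From $H(1,e)\otimes V\cong H(e,1)\otimes V$ we thus get $H(1,e)\cong H(e,1)$, by induction on the quantum grading. Hence $H(e,e)\cong H(1,e)\{-1\}\oplus H(e,1)\{1\}$, and cancelling once more gives $E\cong H(1,1)$. The argument for ordinary Khovanov homology is identical.
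\end{proof}

We now construct the braids. Let $n=2m+1\ge4N+3$ and $h=N+1$, so that
\begin{equation}\label{eq:Room}
h-1= N\qquad\text{and}\qquad m-h\ge N.
\end{equation}
For $1\le i\le m$, the \emph{$i$th band} is the pair of strands $2i-1,2i$. Let $a_i\subset D$ be the segment joining the corresponding marked points, let $s_i=\sigma_{2i-1}$, and let $e_i$ be the tangle given by $e$ on this band.

For $i\ne h$, let $A_i$ be a pure braid in which the marked point $2h$ travels once around $a_i$, along a loop that encloses no other marked point and misses every $a_{i'}$ with $i'\ne h$. We orient the loop so that the linking numbers are positive. List the indices other than $h$ as $1=i_1<i_2<\dots<i_r$, where $r=m-1\ge2$. Put
\[\gamma=[\,\cdots[[A_{i_1},A_{i_2}],A_{i_3}],\dots,A_{i_r}],\qquad \rho=(\sigma_1\sigma_2\cdots\sigma_{n-1})^2,\]
and, for $l\in\bZ$,
\[\beta_l=\rho\,\gamma\,s_1^{-l}s_m^{\,l}.\]

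We will use two identities of unframed tangles:
\begin{align}
e_{i+1}\,\rho&=\rho\,e_i &&(1\le i<m),\label{eq:Shift}\\
e_i\,\gamma&=\gamma\,e_i=e_i &&(i\ne h).\label{eq:Erase}
\end{align}
The first holds because $\rho$ carries $a_i$ to $a_{i+1}$. For the second, $\gamma$ is supported away from $a_i$, so a cap or cup on the $i$th band slides through $\gamma$. What remains is $\gamma$ with that band deleted. Deleting the band kills $A_i$, and so kills the commutator $\gamma$.

\begin{lem}\label{lem:Constant}
For $1\le p\le N$, neither $\SKh(\widehat{\beta_l^{\,p}})$ nor the Khovanov homology of $\widehat{\beta_l^{\,p}}$ depends on $l$. The same is true of the braids $\Delta^{2M}\beta_l$, where $\Delta^2$ is the full twist and $M$ is fixed.
\end{lem}

\begin{proof}
Consider more generally the closure of a cyclic word $\prod_{a\in\bZ/p}F_a$, where $F_a=\rho\,\gamma\,s_1^{k_a}s_m^{l_a}$. Fix $a$. Place a first site on the $m$th band just after $\gamma$ in $F_a$, and a second site on the first band just after $\gamma$ in $F_{a+m-1}$. We check the hypotheses of Lemma~\ref{lem:Cancel}.

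Fill the first site with $e$. By \eqref{eq:Erase}, this removes $\gamma$ from $F_a$. Now slide the tangle $e_m$ to the right. It commutes with powers of $s_m$, and any $e_i$ passes twists and sites on other bands by a planar isotopy. By \eqref{eq:Shift}, it meets the factor $\gamma$ of $F_{a+j}$ as $e_{m-j}$. For $0\le j<p$ we have $m-j>h$ by \eqref{eq:Room}, so \eqref{eq:Erase} removes that factor. After one trip around the annulus, all $p$ copies of $\gamma$ are gone. Nothing now obstructs the slide, and after $m-1$ steps in total the tangle arrives as $e_1$ next to the second site. None of these moves involves the inside of the second site, so that site is capped.

Next, fill the second site with $e$ instead and slide it to the left. It meets the $p$ copies of $\gamma$ as $e_1,\dots,e_p$. Since $p<h$, it removes all of them. It then arrives as $e_m$ next to the first site, which is therefore capped.

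By Lemma~\ref{lem:Cancel}, replacing $(l_a,k_{a+m-1})$ by $(l_a+1,k_{a+m-1}-1)$ does not change the homology. Doing this once for each $a\in\bZ/p$ turns $\beta_l^{\,p}$ into $\beta_{l+1}^{\,p}$. The last statement follows because \eqref{eq:Shift} also holds with $\Delta^{2M}\rho$ in place of $\rho$.
\end{proof}

To tell the braids apart we use the unreduced Burau representation $\mathcal B$. It sends $\sigma_i$ to the identity matrix with the block $\left(\begin{smallmatrix}1-t&t\\1&0\end{smallmatrix}\right)$ inserted in rows and columns $i,i+1$.

\begin{lem}\label{lem:Burau}
There are $C_0,C_+,C_-\in\mathbb Q(t)[x]$, with $C_+\ne0$, such that for all even $l$
\[\det(1-x\,\mathcal B(\beta_l))=C_0+C_+t^{l}+C_-t^{-l}.\]
\end{lem}

\begin{proof}
Write $R=\mathcal B(\rho)$ and $G=\mathcal B(\gamma)$. Let $P_i=(1-\mathcal B(s_i))/(1+t)$, the rank one projection onto the $(-t)$--eigenspace of $\mathcal B(s_i)$, and put $Q=1-P_1-P_m$. Then
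\[P_iP_{i'}=0\quad(i\ne i'),\qquad P_{i+1}R=RP_i\quad(i<m),\qquad P_iG=GP_i=P_i\quad(i\ne h).\]
For the last relation, each $\mathcal B(A_{i'})$ commutes with $P_i$ and so acts on its image by a scalar. The commutator $G$ thus acts on it trivially.

For even $l$ we have $\mathcal B(\beta_l)=RG(Q+t^{-l}P_1+t^lP_m)$. Since $P_1$ and $P_m$ have rank one, $\det(1-xRG(Q+\xi P_1+\eta P_m))$ is affine in each of $\xi$ and $\eta$. This gives the stated form, where $C_+$ is the coefficient of $\eta$ at $\xi=0$. Explicitly,
\[C_+=-x\det(1-xRGQ)\sum_{j\ge0}x^j\,\tr\big(P_m(RGQ)^jRG\big).\]
It suffices to show that the trace $T$ with $j=m-h$ is nonzero. The relations above give $P_m(RGQ)^{m-h}=R^{m-h}P_hGQ$. They also give $P_hQRP_m=RP_{h-1}P_m=0$. Therefore
\begin{equation}\label{eq:Trace}
T=\tr\big(R^{m-h}P_hGQRP_m\big)=\tr\big(R^{m-h}P_h(G-1)QRP_m\big).
\end{equation}

We expand at $t=1+\epsilon$. Let $f_1,\dots,f_n$ be the standard basis of column vectors, and set
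\[v_i=f_{2i-1}-f_{2i},\qquad y_i=f_{2h}-\tfrac12(f_{2i-1}+f_{2i})\quad(i\ne h).\]
At $\epsilon=0$ the representation is the permutation representation, so $P_i=\frac12v_iv_i^{\top}$ and $Rf_j=f_{j+2}$, with indices modulo $n$. Also
\[\mathcal B(\sigma_j^2)=1+\epsilon(f_j-f_{j+1})(f_j-f_{j+1})^{\top}+O(\epsilon^2).\]
The first-order term is additive on pure braids and is permuted under conjugation, so it is determined by the linking numbers. Hence
\[\mathcal B(A_i)=1+\epsilon\big(2y_iy_i^{\top}+\tfrac12v_iv_i^{\top}\big)+O(\epsilon^2).\]
It follows that $G=1+\epsilon^r\Lambda+O(\epsilon^{r+1})$, where $\Lambda$ is the iterated bracket of these first-order terms.

For $i\ne h$, the vector $v_i$ is orthogonal to every $y_{i'}$ and to every other $v_{i'}$, so the terms $v_iv_i^{\top}$ do not contribute to $\Lambda$. Put $z=y_{i_1}-y_{i_2}$. We have $y_i^{\top}y_{i'}=1$ for $i\neq i'$, and so $z^{\top}y_{i_j}=0$ for $j\ge3$. By induction on $j\ge2$, the bracket of the first $j$ terms is
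\[2^j\big(z\,y_{i_j}^{\top}-(-1)^jy_{i_j}z^{\top}\big).\]
The vector $z$ is orthogonal to every $v_i$, and $v_h^{\top}y_{i_r}=-1$. Hence $v_h^{\top}\Lambda=\pm2^rz^{\top}$.

At $\epsilon=0$ we also have $R^{m-h}v_h=v_m$, $z^{\top}Q=z^{\top}$ and $Rv_m=f_n-f_1$. Since $i_1=1$, we get $z^{\top}(f_n-f_1)=\frac12$. Substituting in \eqref{eq:Trace},
\[T=\pm2^{r-2}\epsilon^r+O(\epsilon^{r+1})\ne0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Infinite}]
Suppose first that $n$ is odd, and consider the braids $\beta_l$ with $l$ even. By Lemma~\ref{lem:Constant}, their first $N$ powers have the required homology. By Lemma~\ref{lem:Burau}, their characteristic polynomials take infinitely many values, so they represent infinitely many conjugacy classes. Each induces the same permutation as $\rho$, which is an $n$--cycle, so the closures are knots.

If $n$ is prime, these braids are irreducible. Indeed, an invariant orbit of disjoint essential curves would divide the $n$ marked points into equal blocks of size strictly between $1$ and $n$. The $\beta_l$ all have the same exponent sum, and only finitely many conjugacy classes of periodic braids have a given exponent sum. So all but finitely many of our classes are pseudo-Anosov.

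If $n$ is even, then $n-1\ge4N+3$. Add a split strand to the examples in $B_{n-1}$. This tensors each homology group with the same free group of rank two, and multiplies each characteristic polynomial by $1-x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Knots}]
Take $N=1$ and $n=7$, and choose $M$ so large that $C_+$ is nonzero at $x=t^{nM}$. By Lemma~\ref{lem:Constant}, the closures of the braids $\Delta^{2M}\beta_l$ with $l$ even are knots with the same Khovanov homology.

The characteristic polynomial of $\mathcal B$ is $1-x$ times that of the reduced Burau representation, in which $\Delta^2$ acts by the scalar $t^n$. By Burau's formula \cite{Bir}, the symmetrized Alexander polynomials of these knots are obtained by evaluating $C_0+C_+t^l+C_-t^{-l}$ at $x=t^{nM}$ and multiplying by a nonzero factor. That factor depends only on $n$, $M$ and the exponent sum, and so not on $l$. Hence infinitely many of the knots are distinct.
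\end{proof}

\end{document}
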